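\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\def\End{\operatorname{End}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\ord{\operatorname{ord}}
\def\p{\partial}
\def\g{\mathfrak g}
\def\s{\mathfrak s}
\def\C{\mathbb C}
\def\J{\mathbf J}
\begin{document}
\title[Completely integrable systems with spin]
{Completely integrable quantum systems\\ of particles with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the spin couplings for which the Schr\"odinger operator of
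identical particles with a rational, trigonometric or elliptic pair
potential is completely integrable.
One integral of order three for three particles implies complete
integrability for any number of particles.
We classify the Hermitian couplings with this property.
The list contains four exceptional systems, whose spins lie in the
representations of dimension $7$, $26$, $27$ and $56$ of $G_2$, $F_4$,
$E_6$ and $E_7$.
\end{abstract}
\maketitle

\section{Introduction}
The Schr\"odinger operator of three or more identical particles on a line
has an integral of order three only for very special pair potentials.
For particles without internal degrees of freedom these are essentially the
Weierstrass function and its degenerations, multiplied by an arbitrary
coupling constant (cf.~\cite{OOS}, \cite{OS}).
They give the completely integrable systems of Calogero, Moser and
Sutherland (cf.~\cite{OP}).
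A conjectural list of all scalar systems of classical type is given in
\cite{O2}.

Potentials with matrix values appear as soon as one takes the radial part of
a Casimir operator on a homogeneous vector bundle.
Oshima \cite{O1} develops the theory of commuting operators with regular
singularities for matrices.
His Theorem~8.1 reduces a matrix potential in two variables with a higher
integral to functions of one variable, but it does not say which matrices
can occur.

If each particle carries a spin in a vector space $V$, the coupling constant
becomes an endomorphism $C$ of $V\otimes V$.
The familiar integrable choice is $C=\kappa(\kappa+\mathrm{flip})$
(cf.~\cite{HH}, \cite{HW}, \cite{MP}, \cite{BGHP}), and Chalykh \cite{Ch}
treats it with the elliptic potential.
Howe duality produces further examples from the radial systems of
Harish-Chandra and from those of Etingof and Kirillov \cite{EK}.
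Cramp\'e \cite{Cr} found Yangian symmetry for spins in the vector
representations of $\mathfrak{so}_m$ and $\mathfrak{sp}_{2m}$, at one special
value of the coupling constant.
Matrix potentials with trivial monodromy are studied in \cite{CGV}, and
systems built from $R$-matrices in \cite{MMZ} and the papers cited there.
To our knowledge the integrable couplings had not been determined.

In this note we determine them.
Integrability is equivalent to two identities in
$\End(V\otimes V\otimes V)$, and these are the same for the rational,
trigonometric and elliptic potentials and for every number $n\ge3$ of
particles.
We then find all Hermitian solutions.
Besides seven classical series there are four exceptional systems, of which
we know no earlier appearance.

In \S\ref{sec:S} we state these results as Theorem~\ref{thm:main} and
Theorem~\ref{thm:class}.
In \S\ref{sec:T} we derive the two identities from an integral of order three.

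In \S\ref{sec:W} we study an algebra of differential operators along a wall.
It is defined by a nilpotency condition, as in \cite{BC} for scalar operators.

In \S\ref{sec:TR} we construct the trigonometric and rational integrals as
vacuum expectation values of products of Miura operators.
For $\mathfrak{gl}_m$ this way of writing the Calogero integrals is known
(cf.~\cite{Pr}, \cite{GR}, \cite{GRZ}).
We prove their commutativity by means of \S\ref{sec:W} and the symbol map
$\sigma_*$ of \cite{O1}.

In \S\ref{sec:E} we pass to elliptic potentials by replacing the expectation
value with a trace.
The model is the $R$-matrix of Maulik and Okounkov \cite{MO} on two Fock
spaces.
Here the existence of such an intertwiner is deduced from the trigonometric
commutativity for all $n$, so that it is available for every Lie algebra that
occurs.

In \S\ref{sec:H} we classify the Hermitian couplings, and in \S\ref{sec:X} we
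give examples.

\section{Schr\"odinger operators with spin}\label{sec:S}
Let $V$ be a finite dimensional complex vector space.
A \emph{coupling} is an element $C\in\End(V\otimes V)$ which commutes with the
flip of the two factors.
We denote by $C_{ij}$ its action on the $i$-th and $j$-th factors of
$V^{\otimes n}$, and by $X^{(i)}$ the action of $X\in\End V$ on the $i$-th
factor.
Put $\p_i=\p/\p x_i$, $\Delta=\sum\p_i^2$ and $x_{ij}=x_i-x_j$.
We study the operator
\begin{equation}\label{eq:P}
 P=\Delta-2\sum_{1\le i<j\le n}C_{ij}\,v(x_{ij})
\end{equation}
on $V^{\otimes n}$-valued functions, where $v(x)$ is one of
\begin{equation}\label{eq:v}
 x^{-2},\qquad \tfrac14\sinh^{-2}\tfrac x2,\qquad \wp(x).
\end{equation}
The periods of $\wp$ are $2\pi\sqrt{-1}$ and $\log q$ with $0<q<1$.
By scaling $x$ this covers all rectangular lattices.
For other lattices see Remark~\ref{rem:q}.
Let $e_k(\xi)$ be the $k$-th elementary symmetric polynomial in
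$\xi_1,\dots,\xi_n$.

\begin{definition}
The operator $P$ is \emph{completely integrable} if there exist mutually
commuting differential operators $P_1,\dots,P_n$ with meromorphic
coefficients on $\C^n$ such that the principal symbol of $P_k$ is the scalar
matrix $e_k(\xi)$ and $P=P_1^2-2P_2$.
\end{definition}

\begin{theorem}\label{thm:main}
The following conditions on a coupling $C$ are equivalent.

{\rm i)} There exist $n\ge3$ and a meromorphic $\End(V\otimes V)$-valued germ
$u(x)=Cx^{-2}+O(x^{-1})$ at $0$ such that
$\Delta-2\sum_{i<j}u_{ij}(x_{ij})$ commutes with an operator which has
meromorphic coefficients near the origin and principal symbol $e_3(\xi)$.

{\rm ii)} With $Y=C_{13}-C_{23}$ we have
\begin{align}
 [C_{12},\,C_{13}+C_{23}]&=0,\label{eq:K}\\
 [C_{12},[C_{12},Y]]&=2(C_{12}Y+YC_{12}).\label{eq:R}
\end{align}

{\rm iii)} The operator \eqref{eq:P} is completely integrable for every $n$
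and every $v$ in \eqref{eq:v}.
\end{theorem}

A coupling with these properties is called \emph{integrable}.

Now let $V$ be a Hermitian space and let $C$ be Hermitian.
We call $C$ \emph{decomposable} if $V$ is an orthogonal sum of nonzero spaces
$V'$ and $V''$ such that $C$ preserves $V'\otimes V'$ and $V''\otimes V''$ and
vanishes on $V'\otimes V''$.
Then the two species do not interact, and $C$ satisfies \eqref{eq:K} and
\eqref{eq:R} if and only if both restrictions do.
So it is enough to treat indecomposable couplings.

For a complex simple Lie algebra $\s$ we normalize the invariant form
$\langle\ ,\ \rangle$ so that the highest root $\theta$ has
$|\theta|^2=2$.
Let $\Omega\in\s\otimes\s$ be the dual tensor.
We write $V(\Lambda)$ for the irreducible module with highest weight $\Lambda$
and $\omega_k$ for the fundamental weights.
Modules of $\s$ are taken to be unitary for a compact real form.

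\begin{theorem}\label{thm:class}
An indecomposable Hermitian coupling $C$ is integrable if and only if it is a
real scalar or
\[
 C=\kappa\,\Omega+b
\]
for a simple Lie algebra $\s$ acting on $V$, and the following two conditions
hold.

{\rm i)} Up to an automorphism of $\s$, every irreducible summand of $V$
occurs in the table below with the given $\kappa$ and $b$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c}
 \s&\text{module}&\kappa&b\\ \hline
 \mathfrak{sl}_m\ (m\ge2)&\C^m&\kappa\in\mathbb R\setminus\{0\}
   &\kappa^2+\kappa/m\\
 &S^k\C^m\ (k\ge2)&1&k(m+k)/m\\
 &\bigwedge^k\C^m\ (2\le k\le m-2)&-1&k(m-k)/m\\ \hline
 \mathfrak{so}_m\ (m\ge7)&\C^m&-2/(m-4)&4/(m-4)^2\\
 &\text{spin or half-spin}&-1/2&(m-4)/16\\ \hline
 \mathfrak{sp}_{2m}\ (m\ge2)&\C^{2m}&-2/(m+2)&1/(m+2)^2\\
 &V(\omega_m)&-2&m+2\\ \hline
 G_2&\mathbf{7}&-3/5&6/25\\
 F_4&\mathbf{26}&-2/5&6/25\\
 E_6&\mathbf{27}&-1/3&2/9\\
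 E_7&\mathbf{56}&-1/4&3/16
\end{array}
\]

{\rm ii)} The irreducible summands are all isomorphic, or they all belong to
one of the following sets: $\C^m$ and its dual for $\mathfrak{sl}_m$, with
$\kappa=-2/m$; the two half-spin modules of $\mathfrak{so}_{2r}$; the three
modules of dimension $8$ of $\mathfrak{so}_8$; the two modules of dimension
$27$ of $E_6$.
\end{theorem}

In the first line of the table $C=\kappa(\kappa+\mathrm{flip})$.
In all the other lines the coupling has no free parameter.
Note that Theorem~\ref{thm:main} determines the possible leading coefficients
of a general integrable pair potential $u$ with a double pole.
We do not classify the remaining terms of $u$.

\section{Integrals of order three}\label{sec:T}
In Theorem~\ref{thm:main} it is clear that iii) implies i).
In this section we prove that i) implies ii).

Give $x_i$ the degree $1$ and $\p_i$ the degree $-1$.
A nonzero operator with meromorphic coefficients near the origin has a
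homogeneous part of lowest degree, with rational coefficients.
For the Schr\"odinger operator in i) this part is
\[
 P_0=\Delta-2U,\qquad U=\sum_{i<j}C_{ij}x_{ij}^{-2}.
\]
Let $Q$ be the lowest part of the given integral and let $-w$ be its degree.
Then $w\ge3$ and $[P_0,Q]=0$.

We use the following observation.
Let $A\ne0$ have rational coefficients and suppose $\ord[P_0,A]\le\ord A$.
Then the principal symbol of $A$ is killed by $\sum\xi_i\p_{x_i}$.
For generic $\xi$ this vector field raises the order of any pole, so the
symbol is a polynomial in $x$.
If $A$ is homogeneous, its degree is therefore at least $-\ord A$.

Hence $w=3$ and $Q$ has principal symbol $e_3(\xi)$.
Put $U_l=\sum_{i\ne l}C_{il}x_{il}^{-2}$ and
\[
 T=Q-e_3(\p)-\sum_l(U-U_l)\p_l .
\]
A direct computation gives
\[
 [\Delta,\textstyle\sum_l(U-U_l)\p_l]=2[U,e_3(\p)].
\]
So $[P_0,T]$ has order at most one.
As $T$ has degree $-3$ and order at most two, the observation shows that $T$
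is a function.
The equation $[P_0,Q]=0$ now reads
\begin{gather}
 \p_lT=[U_l,\,U-U_l]\qquad(1\le l\le n),\label{eq:first}\\
 \Delta T-2[U,T]+2\sum_l(U-U_l)\,\p_lU=0.\label{eq:zero}
\end{gather}

We expand in $y=x_{12}$, with $x_2,\dots,x_n$ as the other coordinates.
By \eqref{eq:first} for $l=1$,
\[
 T=T_{-1}y^{-1}+O(1),\qquad T_{-1}=-\sum_{l\ge3}[C_{12},C_{2l}]\,x_{2l}^{-2}.
\]
So $\p_3T$ has at most a simple pole in $y$.
The coefficient of $y^{-2}$ in $[U_3,U-U_3]$ is
$[C_{13}+C_{23},C_{12}]x_{23}^{-2}$, and we get \eqref{eq:K}.

Put $Y_l=C_{1l}-C_{2l}$.
Then $T_{-1}=\frac12\sum_{l\ge3}[C_{12},Y_l]x_{2l}^{-2}$.
The coefficient of $y^{-3}$ in \eqref{eq:zero} is
\begin{multline*}
 4T_{-1}-2[C_{12},T_{-1}]+4\sum_{l\ge3}Y_lC_{12}\,x_{2l}^{-2}\\
 =\sum_{l\ge3}\bigl(2C_{12}Y_l+2Y_lC_{12}-[C_{12},[C_{12},Y_l]]\bigr)x_{2l}^{-2}.
\end{multline*}
Its vanishing gives \eqref{eq:R}.

\section{Differential operators along a wall}\label{sec:W}
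From here to the end of \S\ref{sec:E} we assume \eqref{eq:K} and \eqref{eq:R}.

Near the wall $x_1=x_2$ we use the coordinates $y=x_1-x_2$ and
$x'=(s,x_3,\dots,x_n)$, where $s=(x_1+x_2)/2$.
Consider differential operators whose coefficients are formal Laurent series
in $y$, with coefficients that are meromorphic $\End(V^{\otimes n})$-valued
functions of $x'$.
In this section $y$ has degree $1$ and $\p_y$ has degree $-1$, while $x'$ and
$\p_{x'}$ have degree $0$.
Every operator is a formal sum $A=\sum_{k\ge k_0}A_k$ of homogeneous
components, and each $A_k$ is a finite sum.

\begin{definition}
Put $B=\p_y^2-C_{12}y^{-2}$.
Let $\mathcal A$ be the set of operators $A$ such that every component $A_k$
is killed by some power of $\ad B$.
\end{definition}

\begin{lemma}\label{lem:wall}
{\rm i)} The set $\mathcal A$ is an algebra.
The principal symbol of an element of $\mathcal A$ has no pole at $y=0$.

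{\rm ii)} The algebra $\mathcal A$ contains the following operators.

{\rm a)} Any operator in $x'$ alone which commutes with $C_{12}$.

{\rm b)} $(\lambda+\p_1)(\lambda+\p_2)+C_{12}v(y)$, for $\lambda\in\C$ and $v$
in \eqref{eq:v}.

{\rm c)} $C_{1j}f(x_j-x_1)+C_{2j}f(x_j-x_2)$, for $j\ge3$ and any meromorphic
scalar function $f$.
\end{lemma}
\begin{proof}
i) The map $\ad B$ is a derivation, and each component of a product is a
finite sum of products of components.
So $\mathcal A$ is an algebra.

Suppose that the principal symbol of $A$ has a pole.
Then so does the principal symbol $a$ of some $A_k$.
Let $\eta$ be the symbol of $\p_y$.
For every $N$ the function $(2\eta\p_y)^Na$ is nonzero, and it is the principal
symbol of $(\ad B)^NA_k$.
Hence $A\notin\mathcal A$.

ii) The claim for a) is clear, and $B\in\mathcal A$.
We have $[B,y^2]=4y\p_y+2$ and $[B,y\p_y]=2B$, so $y^2\in\mathcal A$.
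The operator in b) equals
\[
 (\lambda+\tfrac12\p_s)^2-B+C_{12}\bigl(v(y)-y^{-2}\bigr),
\]
and $v(y)-y^{-2}$ is a power series in $y^2$.
This proves the claim for b).

Put $Y=C_{1j}-C_{2j}$.
Then $[B,yY]=2Y\p_y-[C_{12},Y]y^{-1}$ and
\[
 [B,[B,yY]]=\bigl([C_{12},[C_{12},Y]]-2C_{12}Y-2YC_{12}\bigr)y^{-3}.
\]
So $yY\in\mathcal A$ by \eqref{eq:R}.
Also $C_{1j}+C_{2j}\in\mathcal A$ by \eqref{eq:K}.
The function in c) has the form
\[
 \sum_{k\ge0}y^{2k}\bigl(f_k(x')(C_{1j}+C_{2j})+g_k(x')\,yY\bigr)
\]
with scalar $f_k$ and $g_k$.
Hence it lies in $\mathcal A$.
\end{proof}

\section{Trigonometric and rational potentials}\label{sec:TR}
Let $\g\subset\End V$ be the smallest subspace such that $C\in\g\otimes\g$.
Since $C$ is symmetric, $C=\sum_rX_r\otimes X_r$ for some basis $\{X_r\}$ of
$\g$.
Relation \eqref{eq:K} says that
\begin{equation}\label{eq:inv}
 \sum_r[X,X_r]\otimes X_r=-\sum_rX_r\otimes[X,X_r]\qquad(X\in\g).
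\end{equation}
Thus $\g$ is a Lie algebra, and the form $(X_r,X_s)=\delta_{rs}$ is invariant.

Consider the affine Lie algebra with generators $X[m]$
($X\in\g$, $m\in\mathbb Z$) and relations
\[
 [X[m],X'[l]]=[X,X'][m+l]+m\,\delta_{m+l,0}(X,X').
\]
Let $M=\bigoplus_{N\ge0}M_N$ be its irreducible graded vacuum module.
So $M_0=\C|0\rangle$, $X[m]|0\rangle=0$ for $m\ge0$, and
$X[m]M_N\subset M_{N-m}$.
The spaces $M_N$ are finite dimensional.
We write $\langle A\rangle$ for the coefficient of $|0\rangle$ in $A|0\rangle$.
Put
\[
 \J(x)=\sum_{r,m}e^{-mx}X_r[m]\otimes X_r,\qquad
 L_i(\lambda)=\lambda+\p_i+\J(x_i)^{(i)} ,
\]
where the second tensor factor of $\J(x_i)^{(i)}$ acts on the $i$-th copy of
$V$.

By \eqref{eq:inv} the commutator of $X[m]$ with $\J(x)$ is
$e^{mx}\bigl(mX-[X,\J(x)]\bigr)$, where $X$ acts on $V$.
Hence
\begin{equation}\label{eq:gauge}
 \bigl[X[m]+e^{mx_i}X^{(i)},\,L_i(\lambda)\bigr]=0 .
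\end{equation}

For a finite ordered set $I$ of indices define
\[
 D_I(\lambda)=\Bigl\langle\prod_{i\in I}L_i(\lambda)\Bigr\rangle
 =\sum_{K\subset I}F_K\prod_{i\in I\setminus K}(\lambda+\p_i),
 \qquad F_K=\Bigl\langle\prod_{i\in K}\J(x_i)^{(i)}\Bigr\rangle .
\]
Let $j$ be the first element of $I$ and put $I'=I\setminus\{j\}$.
Only the modes with $m>0$ of $\J(x_j)$ contribute, and we move them to the
right by \eqref{eq:gauge}.
Summing the geometric series, we get
\begin{equation}\label{eq:rec}
 D_I(\lambda)=(\lambda+\p_j)D_{I'}(\lambda)-[Z_j,D_{I'}(\lambda)],\qquad
 Z_j=\sum_{i\in I'}\frac{C_{ij}}{e^{x_j-x_i}-1}.
\end{equation}
By induction the series $F_K$ converge where the real parts of the $x_i$
decrease in the given order.
The entries of their sums lie in the ring $\mathcal R$ generated by the
functions $(e^{x_{ij}}-1)^{-1}$.

The commutator of $\J(x_i)^{(i)}$ and $\J(x_j)^{(j)}$ is killed by
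$(e^{x_i}-e^{x_j})^2$.
So these sums do not depend on the order of $I$
(this is the usual locality of currents, cf.~\cite{FB}).
Therefore \eqref{eq:rec} holds for every $j\in I$.
In particular
\begin{equation}\label{eq:two}
 D_{\{i\}}=\lambda+\p_i,\qquad
 D_{\{i,j\}}=(\lambda+\p_i)(\lambda+\p_j)
  +\tfrac14C_{ij}\sinh^{-2}\tfrac{x_{ij}}2 .
\end{equation}
We write $D_n(\lambda)$ for $D_{\{1,\dots,n\}}(\lambda)$.

\begin{proposition}\label{prop:trig}
We have $[D_n(\lambda),D_n(\mu)]=0$ for all $n$, $\lambda$ and $\mu$.
\end{proposition}
\begin{proof}
We may assume $n\ge2$.
First we show that $D_I(\lambda)\in\mathcal A$ when $1,2\in I$.
For $I=\{1,2\}$ this is Lemma~\ref{lem:wall} ii) b).
Otherwise apply \eqref{eq:rec} with some $j\notin\{1,2\}$.
The operators $\p_j$ and $Z_j$ lie in $\mathcal A$ by a) and c) of that lemma,
and the claim follows by induction.

Put $R=[D_n(\lambda),D_n(\mu)]$.
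Then $R\in\mathcal A$, so its principal symbol has no pole along $x_1=x_2$.
The same holds for every wall $x_i=x_j$, and by periodicity for the translates
of the walls.
As a function of $e^{x_j}$, an element of $\mathcal R$ is rational and bounded
near $0$ and $\infty$.
So an element of $\mathcal R$ without poles is constant.
Thus the principal symbol of $R$ has constant coefficients.

On the other hand, the coefficients of our operators are holomorphic in
$t_i=e^{x_{i+1}-x_i}$ $(1\le i<n)$ near $t=0$.
Setting $t=0$ in the coefficients is an algebra homomorphism to matrices of
polynomials in $\xi$.
It is the symbol map $\sigma_*$ of \cite[\S2]{O1}.
If $j$ is the smallest element of $I$, then $\sigma_*(Z_j)=0$.
So \eqref{eq:rec} gives the scalar matrix
\[
 \sigma_*(D_n(\lambda))=\prod_i(\lambda+\xi_i).
\]
Hence $\sigma_*(R)=0$.
As the principal symbol of $R$ has constant coefficients, it vanishes, and
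$R=0$.
\end{proof}

Write $D_n(\lambda)=\sum_kP_k\lambda^{n-k}$.
The operators $P_k$ commute and have principal symbols $e_k(\xi)$.
By \eqref{eq:two}, $P_1^2-2P_2$ is the operator \eqref{eq:P} with
$v=\frac14\sinh^{-2}\frac x2$.
This proves Theorem~\ref{thm:main} iii) in the trigonometric case.

Now replace $x$ by $\epsilon x$ and $\lambda$ by $\lambda/\epsilon$, and
multiply $D_I$ by $\epsilon^{|I|}$.
By \eqref{eq:rec} there is a limit as $\epsilon\to0$.
It satisfies the same recursion with $Z_j=\sum_iC_{ij}/(x_j-x_i)$.
The limits commute, which proves the rational case.

\section{Elliptic potentials}\label{sec:E}
Let $d$ be the operator on $M$ which equals $N$ on $M_N$.
Let $g=\exp Y$ be close to the identity in a complex Lie group with Lie
algebra $\g$, and let it act on $M$ by $e^{Y[0]}$.
Put
\[
 T_n(\lambda;g)=\tr_M\bigl(q^d\,g\,L_1(\lambda)\cdots L_n(\lambda)\bigr),\qquad
 \chi(q;g)=\tr_M(q^dg).
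\]
Define $t_0$ by $t_0t_1\cdots t_{n-1}=q$.
The coefficients of the differential operator $T_n$ are formal power series in
$t_0,\dots,t_{n-1}$.
Indeed the exponents of these variables are the degrees of the successive
vectors of $M$ in the trace.

\begin{proposition}\label{prop:ell}
We have $[T_n(\lambda;g),T_n(\mu;g)]=0$.
\end{proposition}
\begin{proof}
Let $\J'$ and $\J''$ be the currents on the two factors of $M\otimes M$.
Put
\[
 \mathcal L(\lambda,\mu)=(\lambda+\p_x+\J')(\mu+\p_x+\J'')
 =\p_x^2+U_1(x)\p_x+U_2(x),
\]
so that
\[
 U_1=\lambda+\mu+\J'+\J'',\qquad
 U_2=(\lambda+\J')(\mu+\J'')+\p_x(\J'').
\]
For $i\ne j$ the operator $L_i$ built from $\J'$ commutes with the operator
$L_j$ built from $\J''$.
Hence
\begin{align}
 D_n(\lambda)D_n(\mu)&=\langle\mathcal L_1\cdots\mathcal L_n\rangle,
 \label{eq:DD}\\
 T_n(\lambda;g)T_n(\mu;g)&=\tr_{M\otimes M}
 \bigl(q^d(g\otimes g)\mathcal L_1\cdots\mathcal L_n\bigr).\label{eq:TT}
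\end{align}

Fix a basis of $V$.
The Fourier coefficients of the matrix entries of $U_1$ and $U_2$ are
homogeneous operators on $M\otimes M$.
They define a representation $\rho_{\lambda,\mu}$ of a free graded algebra
$\mathcal F$, which has one generator for each such coefficient.
The coefficients of the right side of \eqref{eq:DD} include the vacuum
expectation values of all words of length $n$ in the generators.
So Proposition~\ref{prop:trig}, applied for all $n$, gives
\begin{equation}\label{eq:vac}
 \langle\rho_{\lambda,\mu}(a)\rangle=\langle\rho_{\mu,\lambda}(a)\rangle
 \qquad(a\in\mathcal F).
\end{equation}

Fix $N$, and consider the condition that $\rho_{\lambda,\mu}(\mathcal F)$
applied to the vacuum contains $(M\otimes M)_N$.
This is a Zariski open condition on $(\lambda,\mu)$.
To see that it is not empty, take $\mu=0$.
Then $U_1-\lambda=\J'+\J''$, and $U_2/\lambda$ tends to $\J''$ as
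$\lambda\to\infty$.
The entries of $\J'$ and $\J''$ generate $M\otimes M$ from the vacuum.
So the condition holds for large $\lambda$.
Since $M$ is irreducible, the same argument applies to the graded dual of
$M\otimes M$.

Therefore, for $(\lambda,\mu)$ outside a countable union of proper algebraic
subsets, the vacuum generates $M\otimes M$ and the dual vacuum generates the
graded dual, under both $\rho_{\lambda,\mu}$ and $\rho_{\mu,\lambda}$.
A module with these two properties is isomorphic to
\[
 \mathcal F\big/\{a\,;\,\langle\rho(a'a)\rangle=0
 \text{ for all }a'\in\mathcal F\}.
\]
By \eqref{eq:vac} there is a graded isomorphism between $\rho_{\lambda,\mu}$
and $\rho_{\mu,\lambda}$.
It commutes with $U_1$, and hence with $g\otimes g$.
So the right side of \eqref{eq:TT} is symmetric in $\lambda$ and $\mu$ for
these parameters.
It is a polynomial in $(\lambda,\mu)$, and so it is symmetric for all
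parameters.
\end{proof}

The next lemma follows the recursion method of Zhu \cite{Z}.

\begin{lemma}\label{lem:conv}
Fix $q$ with $0<|q|<1$.
For $g$ near the identity, the coefficients of $T_n(\lambda;g)$ converge when
all $|t_i|<1$, and they extend meromorphically to $x\in\C^n$.
\end{lemma}
\begin{proof}
The dimension of $M_N$ is at most the coefficient of $q^N$ in
$\prod_m(1-q^m)^{-\dim\g}$.
The eigenvalues of $Y[0]$ on $M_N$ are sums of at most $N$ eigenvalues of
$\ad Y$.
So $\chi(q;g)$ converges and is holomorphic in $g$.

Let $A=L_2\cdots L_n$ and $T'=\tr(q^dgA)$.
By the cyclicity of the trace,
\[
 \tr(q^dgA\,X[m])=q^m\tr\bigl(q^dg\,(\Ad(g)^{-1}X)[m]\,A\bigr).
\]
Together with \eqref{eq:gauge} this gives, for $m\ne0$,
\[
 \tr(q^dg\,X[m]A)
 =-\Bigl[\sum_{i\ge2}e^{mx_i}\bigl((1-q^m\Ad(g)^{-1})^{-1}X\bigr)^{(i)},\,T'\Bigr].
\]
Moreover $\tr(q^dg\,X_r[0]A)=\nabla_rT'$, where $\nabla_r$ is the left
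invariant derivative in $g$ along $X_r$.
Hence
\begin{equation}\label{eq:rec2}
 T_n=\Bigl(\lambda+\p_1+\sum_rX_r^{(1)}\nabla_r\Bigr)T'
 -\Bigl[\sum_{i\ge2}\sum_rX_r^{(1)}\bigl(\phi(x_{1i})X_r\bigr)^{(i)},\,T'\Bigr],
\end{equation}
where
\[
 \phi(x)=\sum_{m\ne0}\frac{e^{-mx}}{1-q^m\Ad(g)^{-1}}
 =\sum_{k\ge0}\frac{\Ad(g)^{-k}}{q^{-k}e^{x}-1}
  -\sum_{k\ge1}\frac{\Ad(g)^{k}}{q^{-k}e^{-x}-1}.
\]
The first series converges for $0<\operatorname{Re}x<-\log|q|$.
The last expression is meromorphic in $x\in\C$ and holomorphic in $g$.
The lemma follows by induction on $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Take $g=1$.
For $0<q<1$ we have $\chi=\chi(q;1)>0$.
Write
\[
 \chi^{-1}T_n(\lambda;1)=\sum_k\tilde P_k\lambda^{n-k}.
\]
By Proposition~\ref{prop:ell} and Lemma~\ref{lem:conv} the $\tilde P_k$ are
commuting operators with meromorphic coefficients.

Let $X[m]$ act on the graded dual of $M$ by $-{}^t(X[-m])$.
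This gives an irreducible vacuum module, which is therefore isomorphic to $M$.
So each $M_N$ is a self-dual $\g$-module and $\tr_{M_N}X[0]=0$.
It follows that $\tilde P_1=\sum\p_i$ and that $\tilde P_k$ has principal
symbol $e_k(\xi)$.

For $g=1$ we have
\[
 -\phi'(x)=\sum_{k\in\mathbb Z}\tfrac14\sinh^{-2}\tfrac{x+k\log q}2
 =\wp(x)+\text{const}.
\]
So \eqref{eq:rec2} for $n=2$ gives
\[
 \tilde P_2=\sum_{i<j}\bigl(\p_i\p_j+C_{ij}\wp(x_{ij})\bigr)+\sum_{i<j}C'_{ij}.
\]
Here $C'=\sum c_{rs}X_r\otimes X_s$ is a constant symmetric $\g$-invariant
tensor.
It is the sum of a multiple of $C$ and of the tensor with
coefficients $\chi^{-1}\tr(q^dX_r[0]X_s[0])$.
With $\bar X=\sum_iX^{(i)}$ we have
\[
 2\sum_{i<j}C'_{ij}=\sum c_{rs}\bar X_r\bar X_s
  -\sum_i\Bigl(\sum c_{rs}X_rX_s\Bigr)^{(i)} .
\]
The $\tilde P_k$ commute with $\bar X$ by \eqref{eq:gauge} for $m=0$.
Their coefficients lie in $(\C+\g)^{\otimes n}$, and $\sum c_{rs}X_rX_s$
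commutes with $\g$.
So $\sum C'_{ij}$ commutes with every $\tilde P_k$.

Put $P_2=\tilde P_2-\sum C'_{ij}$ and $P_k=\tilde P_k$ for $k\ne2$.
These operators prove iii) for $v=\wp$.
\end{proof}

\begin{remark}\label{rem:q}
i) The proof works for every complex $q$ with $0<|q|<1$ and $\chi(q;1)\ne0$.
The zeros of $\chi(q;1)$ form a discrete subset of the unit disc, which depends
on $C$ but not on $n$.
We do not prove complete integrability for a lattice all of whose parameters
$q$ belong to this set.

ii) For $g\ne1$ with $\chi(q;g)\ne0$, Proposition~\ref{prop:ell} gives
anisotropic deformations of these commuting families.
\end{remark}

\section{Hermitian couplings}\label{sec:H}
In this section we prove Theorem~\ref{thm:class}.
Let $C$ be Hermitian and suppose that it satisfies \eqref{eq:K}.
The Lie algebra $\g$ of \S\ref{sec:TR} is closed under taking adjoints.
So it is reductive, and $V$ is an orthogonal sum of irreducible modules $V_p$.
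We have
\[
 C=C_0+\sum_j\kappa_j\Omega_j .
\]
Here $C_0$ lies in the tensor square of the center of $\g$, the $\Omega_j$
belong to the simple ideals, and the $\kappa_j$ are nonzero real numbers.
Relation \eqref{eq:R} is equivalent to
\begin{equation}\label{eq:R2}
 [C,[C,Y]]=2(CY+YC)\quad\text{for }Y=X\otimes1-1\otimes X,\ X\in\g .
\end{equation}

\begin{lemma}
Suppose that $C$ is indecomposable and satisfies \eqref{eq:R2}.
Then $C$ is a scalar, or $C=\kappa\Omega+b$ for a simple Lie algebra $\s$ which
acts nontrivially on every $V_p$.
\end{lemma}
\begin{proof}
Suppose that the first simple ideal acts nontrivially on $V_p$.
Write $V_p=V'\otimes V''$, where this ideal acts on $V'$ and the others act on
$V''$.
On $V_p\otimes V_p$ write $C=C'+C''$ with $C''=\sum_{j\ne1}\kappa_j\Omega_j$.
For $X$ in the first ideal, \eqref{eq:R2} becomes
\[
 [C',[C',Y]]-2(C'Y+YC')=4YC''.
\]
The left side and $Y$ act only on $V'\otimes V'$.
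So $C''$ is a scalar, and it is zero because it is traceless.
Thus at most one simple ideal acts on $V_p$.

Next suppose $C\ne0$ on $V_p\otimes V_{p'}$.
For central $X$ the operator $Y$ is a scalar on this space, and \eqref{eq:R2}
gives $YC=0$.
So the center acts by the same character on $V_p$ and $V_{p'}$.
If a simple ideal acted on only one of these two modules, then $C$ would be a
nonzero scalar on $V_p\otimes V_{p'}$.
Then \eqref{eq:R2} would fail for $X$ in that ideal.

Since $C$ is indecomposable, any two summands are joined by a chain of such
pairs.
The lemma follows.
\end{proof}

A scalar coupling clearly satisfies \eqref{eq:K} and \eqref{eq:R}.
So let $C=\kappa\Omega+b$ with $\kappa\ne0$.
It satisfies \eqref{eq:K}.
Define $\pi:S^2\s\to\End V$ by $\pi(X\cdot X')=XX'+X'X$.
Let $\Omega$ act on $S^2\s\subset\s\otimes\s$ by the adjoint representation,
and put
\[
 \Phi(X\cdot X')=\pi\bigl((\kappa^2\Omega-2\kappa)(X\cdot X')\bigr)
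 +4b\langle X,X'\rangle .
\]
Let $h^\vee$ be the dual Coxeter number and put
$c(\Lambda)=\langle\Lambda,\Lambda+2\rho\rangle$.
The eigenvalue of $\Omega$ on $V(\Lambda')\subset V(\Lambda)\otimes V(\Lambda)$
is $\frac12c(\Lambda')-c(\Lambda)$.
In particular $\Omega$ acts on the trivial and the adjoint components of
$S^2\s$ by $-2h^\vee$ and $-h^\vee$.

\begin{lemma}\label{lem:Phi}
Relation \eqref{eq:R2} holds if and only if $\Phi(S^2\s)\subset\s$.
\end{lemma}
\begin{proof}
Let $\{E_r\}$ be an orthonormal basis of $\s$.
Write $\{\ ,\ \}$ for the anticommutator and $W^\tau$ for the flip of a tensor
$W$.
We have $[\Omega,Y]=2\sum_r[E_r,X]\otimes E_r$, which is antisymmetric.
Hence $[\Omega,[\Omega,Y]]=S-S^\tau$ with
\[
 S=\sum_{r,s}\{E_s,[E_r,X]\}\otimes[E_s,E_r]
  =\sum_{r,s}\{[E_r,E_s],[E_r,X]\}\otimes E_s .
\]
The last sum is $\sum_s\pi\bigl(\Omega(X\cdot E_s)\bigr)\otimes E_s$.
Also $\{\Omega,Y\}=S'-S'^\tau$ with $S'=\sum_s\pi(X\cdot E_s)\otimes E_s$.
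So \eqref{eq:R2} says that
\[
 W=\sum_s\Phi(X\cdot E_s)\otimes E_s\in\End V\otimes\s
\]
is symmetric for every $X\in\s$.
This forces $\Phi(S^2\s)\subset\s$.

Conversely suppose $\Phi(S^2\s)\subset\s$.
Then $\Phi$ equals its projection to $\s$ with respect to the trace form.
Since $\Omega=-h^\vee$ on adjoint components, this projection is
$-\kappa(\kappa h^\vee+2)$ times the projection of $\pi$.
The form $\tr(\{X,X'\}X'')$ is totally symmetric, so $W$ is symmetric.
\end{proof}

We recall the decomposition of $S^2\s$ (cf.~\cite{LM}).
It contains the trivial module, the module $V(2\theta)$, on which $\Omega=2$,
and for $\mathfrak{sl}_m$ with $m\ge3$ the adjoint module.
The remaining components and the eigenvalues of $\Omega$ on them are as
follows.
\begin{equation}\label{eq:S2}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
 \mathfrak{sl}_m\ (m\ge4)&V(\omega_2+\omega_{m-2})&-2\\
 \mathfrak{so}_m\ (m\ge7)&\bigwedge^4\C^m,\ V(2\omega_1)&-4,\ 4-m\\
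 \mathfrak{sp}_{2m}\ (m\ge2)&V(2\omega_2),\ V(\omega_2)&-1,\ -m-2\\
 G_2,\,F_4,\,E_6,\,E_7,\,E_8&\mathbf{27},\,\mathbf{324},\,\mathbf{650},\,
 \mathbf{1539},\,\mathbf{3875}&-\frac{10}3,\,-5,\,-6,\,-8,\,-12
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
First let $V=V(\Lambda)$ be irreducible.
We apply Lemma~\ref{lem:Phi} to each component of $S^2\s$.
The trivial component gives
\begin{equation}\label{eq:b}
 b=\frac{\kappa(1+\kappa h^\vee)\,c(\Lambda)}{\dim\s}.
\end{equation}
The adjoint component gives no condition if the adjoint module occurs only once
in $\End V$.
Each other component $N$ gives the condition
\begin{equation}\label{eq:N}
 \pi(N)=0\quad\text{or}\quad\Omega|_N=2/\kappa .
\end{equation}
Note that $\pi(V(2\theta))\ne0$ if and only if the square of a highest root
vector is nonzero on $V$, that is, $\langle\Lambda,\theta\rangle\ge2$.

We need one more consequence of \eqref{eq:R2}.
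Let $w$ be a highest weight vector of $V$.
Let $\alpha$ be a simple root with $a=\langle\Lambda,\alpha\rangle\ne0$, and
let $X$ be a root vector for $-\alpha$.
Then $Y(w\otimes w)$ is a highest weight vector of weight $2\Lambda-\alpha$.
The eigenvalues of $C$ on $w\otimes w$ and on $Y(w\otimes w)$ are
$c_0=\kappa|\Lambda|^2+b$ and $c_0-2\kappa a$.
So \eqref{eq:R2} gives
\begin{equation}\label{eq:top}
 \kappa|\Lambda|^2+b=\kappa a(\kappa a+1).
\end{equation}

\emph{The case $\langle\Lambda,\theta\rangle\ge2$.}
By \eqref{eq:N} we have $\kappa=1$.
By \eqref{eq:top} all nonzero numbers $\langle\Lambda,\alpha\rangle$ with
$\alpha$ simple have the same value $a$.

Suppose that $\s$ is not of type $A$.
Then $S^2\s$ has no adjoint component, so $\Phi=0$.
Regard $\Lambda$ as an element of the Cartan subalgebra and apply
$\Phi(\Lambda\cdot\Lambda)$ to $w$.
This gives
\[
 -2\sum_{\alpha>0}\langle\Lambda,\alpha\rangle^3-4|\Lambda|^4+4b|\Lambda|^2=0 .
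\]
Each $\langle\Lambda,\alpha\rangle$ here is $0$ or at least $a$, and
$\sum_{\alpha>0}\langle\Lambda,\alpha\rangle^2=h^\vee|\Lambda|^2$.
So $2b\ge ah^\vee+2|\Lambda|^2$.
By \eqref{eq:top} and the inequality $a^2\le2|\Lambda|^2$ we get
\[
 2a^2+2a\ge ah^\vee+4|\Lambda|^2\ge ah^\vee+2a^2 .
\]
This contradicts $h^\vee\ge3$.

So $\s=\mathfrak{sl}_m$, and $\Lambda$ is $a$ times a sum of distinct
fundamental weights.
If $\omega_k$ is one of them, then \eqref{eq:b} and \eqref{eq:top} give
\[
 a^2+a=\frac{m|\Lambda|^2+2\langle\Lambda,\rho\rangle}{m-1}
 \ge(a^2+a)\frac{k(m-k)}{m-1},
\]
with equality only for $\Lambda=a\omega_k$.
Hence $V$ is $S^a\C^m$ or its dual.
Conversely $\End(S^a\C^m)=\bigoplus_{j=0}^aV(j\theta)$.
So all the conditions hold with $\kappa=1$.

\emph{The case $\langle\Lambda,\theta\rangle=1$.}
Up to automorphisms, these modules are the following: $\bigwedge^k\C^m$ for
$\mathfrak{sl}_m$; the vector and the spin or half-spin modules for
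$\mathfrak{so}_m$; $V(\omega_k)$ with $1\le k\le m$ for $\mathfrak{sp}_{2m}$;
and the four exceptional modules in the table.
For $E_8$ there is none.
The adjoint module occurs once in $\End(\bigwedge^k\C^m)$, so in all cases only
\eqref{eq:b} and the conditions \eqref{eq:N} for the components in
\eqref{eq:S2} remain.

If $\pi$ kills all these components, then $\C+\s$ is an associative algebra.
It is then equal to $\End V$, so $\s=\mathfrak{sl}(V)$, and $\kappa$ is
arbitrary.
This gives the first line of the table.
In all other cases $\pi$ is nonzero on some component in \eqref{eq:S2}.

For $\mathfrak{sl}_m$ and the exceptional algebras there is only one such
component.
For $\mathfrak{so}_m$, only $V(2\omega_1)$ occurs in $\End\C^m$.
The endomorphisms of a spin or half-spin module form a sum of components of
exterior powers of $\C^m$, so only $\bigwedge^4\C^m$ can contribute there.
For $\mathfrak{sp}_{2m}$, only $V(\omega_2)$ occurs in $\End\C^{2m}$, and only
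$V(2\omega_2)$ occurs in $\End V(\omega_m)=\C\oplus\bigoplus_{j=1}^mV(2\omega_j)$.
In each of these cases \eqref{eq:N} holds for exactly one $\kappa$.
This value and \eqref{eq:b} give the entries of the table.

It remains to exclude $V(\omega_k)$ for $\mathfrak{sp}_{2m}$ when $1<k<m$.
Here $a=\frac12$, $|\Lambda|^2=\frac k2$, $c(\Lambda)=\frac12k(2m+2-k)$ and
$h^\vee=m+1$.
So \eqref{eq:b} and \eqref{eq:top} give
\[
 k+\bigl(1+\kappa(m+1)\bigr)\frac{k(2m+2-k)}{m(2m+1)}=1+\frac\kappa2 .
\]
By \eqref{eq:N}, $\kappa$ is $-2$ or $-2/(m+2)$.
For $\kappa=-2$ the left side is $k(k-m-2)/m<0$ and the right side is $0$.
For $\kappa=-2/(m+2)$ the left side is at least $k(m+1)/(m+2)$ and the right
side is $(m+1)/(m+2)$.
Both cases are impossible.
This settles the irreducible case.

Finally let $V$ be reducible.
By Lemma~\ref{lem:Phi}, $C$ is integrable if and only if every summand occurs in
the table with the given $\kappa$ and $b$, and the maps $\Phi:S^2\s\to\s$
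defined by the summands agree.

If $\s$ is not $\mathfrak{sl}_m$ with $m\ge3$, all these maps are zero.
The table then shows that nonisomorphic summands occur exactly as in the last
three sets in ii).

Let $\s=\mathfrak{sl}_m$ with $m\ge3$.
Two modules in the table with the same $\kappa$ and $b$ are isomorphic or dual.
The map $\Phi$ is $-\kappa(\kappa m+2)$ times the projection of $\pi$ to $\s$,
and this projection changes sign under duality.
It is nonzero unless the module is self-dual.
Indeed, for $H=\operatorname{diag}(m-1,-1,\dots,-1)$ the trace of $H^3$ is
positive on $S^k\C^m$, and on $\bigwedge^k\C^m$ it is a positive multiple of
$m-2k$.
So nonisomorphic summands occur exactly when $\kappa=-2/m$.
By the table they are then $\C^m$ and its dual.
\end{proof}

\section{Examples}\label{sec:X}
For any integrable coupling, \eqref{eq:rec} gives the trigonometric integral of
order three as
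\begin{multline*}
 P_3=\sum_{i<j<l}\p_i\p_j\p_l
 +\sum_{i<j}\sum_{l\ne i,j}\frac{C_{ij}}{4\sinh^2\frac{x_{ij}}2}\,\p_l\\
 +\sum_{i<j<l}\frac{[C_{ij},C_{il}]}
 {8\sinh\frac{x_{ij}}2\,\sinh\frac{x_{il}}2\,\sinh\frac{x_{jl}}2}.
\end{multline*}
In the coordinates $t_1,\dots,t_{n-1}$ and $t_n=e^{-x_n}$ the operators $P_k$
have regular singularities in the sense of \cite{O1}.
By \cite[Corollary~2.3]{O1}, $P_k$ is the only such operator which commutes
with $P$ and has $\sigma_*(P_k)=e_k(\xi)$.

\begin{example}
Write the eigenvalues of $C$ as $\nu(\nu-1)$.
Then $\nu$ and $1-\nu$ are the exponents of $P$ at a collision of two
particles.
Relation \eqref{eq:R2} says that $X\otimes1-1\otimes X$ changes a suitable
choice of $\nu$ by $\pm1$.
For the exceptional systems the components of $V\otimes V$ and the values of
$\nu$ are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 \s&V\otimes V&\nu\\ \hline
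 G_2&\mathbf 7,\ \mathbf{27},\ \mathbf{14},\ \mathbf 1
   &-\frac45,\ \frac15,\ \frac65,\ \frac{11}5\\
 F_4&\mathbf 1,\ \mathbf{52},\ \mathbf{324},\ \mathbf{273},\ \mathbf{26}
   &-\frac95,\ -\frac45,\ \frac15,\ \frac65,\ \frac{11}5\\
 E_6&\mathbf{351}',\ \mathbf{351},\ \mathbf{27}^*
   &\frac13,\ \frac43,\ \frac73\\
 E_7&\mathbf{1463},\ \mathbf{1539},\ \mathbf{133},\ \mathbf 1
   &\frac14,\ \frac54,\ \frac94,\ \frac{13}4
\end{array}
\]
Here $\mathbf{351}'$ is the component of the symmetric square.
No $\nu$ is an integer, so these potentials do not have trivial monodromy and
are not of the kind studied in \cite{CGV}.
The affine algebra of $\s$ in \S\ref{sec:TR} has level $1/\kappa$.
In these four cases the level is $-h^\vee/6-1$, which is the special level
studied for the Deligne series in \cite{AM}.
\end{example}

\begin{remark}
For $S^k\C^m$ and $\bigwedge^k\C^m$, for the spin modules, and for
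$V(\omega_m)$, the trigonometric systems correspond under Howe duality to radial
parts of the Casimir operators of $SL(n,\C)$, $SL(n,\mathbb R)$ and
$SL(n,\mathbb H)$, respectively.
The case of $SL(n,\mathbb R)$ is of the type written down in \cite[\S7]{O1}.
We claim no novelty for these trigonometric systems, and this correspondence is
not used above.
Theorem~\ref{thm:main} shows that all of them stay completely integrable with
the elliptic potential.
\end{remark}

\end{document}
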